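\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Indefinite Morse $2$--functions; cores, bands and valleys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Gay and Kirby on the existence and
uniqueness of Morse $2$--functions without definite folds, and with connected
fibers, over any compact oriented surface. All the definite folds of a
homotopy are removed at once, by a single formula. The proof uses no
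cancellation lemmas, no singularities beyond those of a generic homotopy, and
no induction on the target.
\end{abstract}

\maketitle

\section{Introduction}

Generic smooth maps from an $n$--manifold to a surface are known as
\emph{Morse $2$--functions}. Near a singular point such a map is a
$1$--parameter family of real functions, showing either a nondegenerate
critical point (a \emph{fold}) or the birth of two (a \emph{cusp}). The map is
\emph{indefinite} if no fold comes from a local extremum, and
\emph{fiber-connected} if every fiber is connected. The same words apply to
Morse functions and to generic homotopies.

Throughout, $X^n$ and $\Sigma^2$ are compact, connected, oriented manifolds,
possibly with boundary. We give new proofs of the two main theorems of Gay and
Kirby~\cite{GK}.

\begin{theorem}[Existence]\label{T:E}
Let $n\ge3$, and let $G':X\to\Sigma$ restrict to an indefinite Morse function
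$g:\partial X\to\partial\Sigma$. Suppose that the cover
$\tilde\Sigma\to\Sigma$ corresponding to $G'_*\pi_1(X)$ is finite, and that
the lift of $G'$ takes $\partial X$ onto $\partial\tilde\Sigma$. Then $G'$ is
homotopic rel boundary to an indefinite Morse $2$--function. This can be
chosen fiber-connected if $n\ge4$, $\tilde\Sigma=\Sigma$ and $g$ is
fiber-connected.
\end{theorem}

\begin{theorem}[Uniqueness]\label{T:U}
Let $n\ge4$. Two indefinite Morse $2$--functions $G_0,G_1:X\to\Sigma$ which
are homotopic rel boundary are joined by an indefinite generic homotopy. This
can be chosen fiber-connected if $G_0$ and $G_1$ are.
\end{theorem}

\begin{remark}
In~\cite{GK} surjectivity is asked of $g$ rather than of its lift. The two
conditions agree when $\Sigma$ is closed or $G'_*$ is onto. In general the
condition on the lift is necessary: an indefinite map is open, so its lift has
open and closed image. It does not follow from the surjectivity of $g$. Let
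$\Sigma$ be a torus with one hole, and let $\tilde\Sigma$ be a connected
double cover, which has two boundary circles. The interior connected sum of
$S^1\times B^{n-1}$ with two copies of $S^1\times S^{n-1}$ has a map to
$\tilde\Sigma$ which is onto on $\pi_1$ and fibers the boundary over just one
of these circles. Then $g$ is onto and its lift is not. So the statement
in~\cite{GK} needs this small correction, and Theorem~\ref{T:E} covers every
case in which its conclusion holds.
\end{remark}

Interest in these results comes from the broken Lefschetz fibrations of
Auroux, Donaldson and Katzarkov~\cite{ADK}, the invariants which
Perutz~\cite{Perutz} attached to them, and Lekili's moves~\cite{Lekili}.
Saeki~\cite{Saeki1} eliminated definite folds from maps to $S^2$, and there
are short proofs for that target in~\cite{GK2} and~\cite{Saeki2}.
Williams~\cite{Williams} proved uniqueness for $n=4$, without control of the
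fibers. Baykur and Saeki~\cite{BS} give an algorithm which connects the fibers
of a single map $X^4\to S^2$. Theorem~\ref{T:E} also has a topological
forerunner in Walsh's work on open and monotone maps~\cite{Walsh}.

The only proof of the full theorems that we know of is the original one. It
cancels local extrema in $1$-- and $2$--parameter families of functions by the
methods of Cerf~\cite{Cerf} and Hatcher and Wagoner~\cite{HW}, passing through
butterflies and elliptic umbilics. It then treats maps to a square by
rearranging the handles of a horizontal Morse function, and finally cuts
$\Sigma$ down to a square by induction.

We work over $\Sigma$ from the start, in three steps. First we arrange that
every map in sight has a \emph{core}, a compact set of regular points to which
all paths in $\Sigma$ can be lifted. There is a model core which is a
$1$--handlebody, so one can be planted along a graph (Section~\ref{S:ex}).
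Path lifting then provides \emph{bands}, long charts for an index $1$ fold
which join any sheet of the map to the core (Section~\ref{S:bands}).

Second, we put the definite folds into a \emph{valley}, a hypersurface along
which the map has a minimum in the normal direction. Lowering the floor of a
valley never creates a local maximum, so only local minima matter. The bands
lead from each local minimum to lower ground, and along each such path we dig
a trench, that is, we replace the height by its minimum with a function having
no critical points. Taking minima creates no local minima, so the trenches may
overlap freely. This is what replaces the cancellation lemmas and the higher
singularities. Third, we connect the fibers by pushing folds down bands. The
last two steps occupy Section~\ref{S:cores}.

Several devices are borrowed. Lowering a function along a submanifold, where
it has a standard quadratic normal form, is Laudenbach's method for
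cancellation~\cite{La1,La2}; his submanifold is an arc. Our smoothed minimum
is the usual device for gluing subharmonic functions
(compare~\cite{Richberg}). The move in the third step is the classical
lowering of an index $1$ critical value. Our hairpins resemble the binding
ties of Stallings~\cite{Stallings}, the closed transversals in
Section~\ref{S:ex} are as in Calabi~\cite{Calabi}, and the use of disjoint
arcs over overlapping time intervals is taken from~\cite[Section~6]{GK}.

\section{Definitions and basic results}

Morse functions have distinct critical values. All our maps $X\to\Sigma$ take
interior to interior and equal $g\times\id$ on collars of the boundaries. This
costs nothing, because Morse functions are stable and collars are unique up to
isotopy. A \emph{family} is a smooth map $G:P\times X\to\Sigma$, with members
$G_s$, where $P$ is either a point or $I=[0,1]$. Families over $I$ are
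stationary near the ends. Homotopies and perturbations of families are fixed
near $\partial(P\times X)$. A family is \emph{generic} if it is a Morse
$2$--function or a generic homotopy.

We use the following standard facts from singularity theory; see
\cite{HW,Wassermann} and \cite[Section~4 and Appendix~A]{Lekili}.

\begin{enumerate}
\item[(S1)] A family which is generic near $\partial(P\times X)$ has
arbitrarily small generic perturbations.

\item[(S2)] Near a singular point, a generic family has the form
\[
G_s(t,u,y)=(t,\varphi(s,t,u)+Q(y)),\qquad y\in\R^{n-2},
\]
where $Q$ is a nondegenerate quadratic form and $\varphi$ is one of $\pm u^2$,
$u^3+tu$, $u^3\pm t^2u\pm su$ and $\pm u^4\pm su^2+tu$. A singular fiber of a
Morse $2$--function contains one cusp, one fold point, or two fold points at
which the images of the folds cross transversely.

\item[(S3)] At any regular point there is an \emph{eye birth}, a homotopy
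supported in a small ball and modelled on
$(t,\,v^3+(t^2-s)v-u^2+|y'|^2)$, $y'\in\R^{n-3}$. It can be chosen smoothly in
parameters. For $n\ge4$ it is indefinite and disconnects no fiber.
\end{enumerate}

By (S2), each member of a generic family is finite-to-one on its singular set,
and that set lies in a finite union of curves. In particular its regular
points form a connected set, since $n\ge 3$.

Where $dG$ has rank one we can write $G=(t,f)$, with $t$ a coordinate on $X$.
The Hessian of $f$ on the level set of $t$ is then an intrinsic quadratic map
$\ker dG\to\coker dG$.

\begin{definition}
A singular point of a smooth map is a \emph{saddle} if $dG$ has rank one there
and the Hessian takes both signs. All other singular points are \emph{bad}.
\end{definition}

The bad points of a family form a compact set, and having none is an open
condition. By (S2), a generic family is indefinite exactly when it has no bad
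points. We also want an open condition which implies connected fibers.

\begin{definition}
Two points are \emph{linked} if they are joined by a path of regular points
within one fiber. A map is \emph{fully linked} if any two regular points in
the same fiber are linked. A \emph{core} is a nonempty compact set $K$ of
regular points, each of which is linked to a point of the interior of $K$
(relative to $X$). It is \emph{simple} if any two of its points in the same
fiber are linked. We say that $G$ has a core \emph{in} an open set $O$ if
$G|_O$ has a core.
\end{definition}

Links are stable, by the implicit function theorem: if $x$ and $x'$ are linked
for $G$, then for every map $C^1$--close to $G$ near the linking path, each
fiber passing near $x$ also passes near $x'$, and its points near $x$ are
linked to its points near $x'$. So the points linked to a core form an open
set.

\begin{lemma}\label{L:core}
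Suppose that $G$ has a core $K$ in $O$.
\begin{enumerate}
\item There is a compact set $L\subset O$ of regular points such that $K$ is a
core in $\Int L$ for every map which is $C^1$--close to $G$ on $L$.
\item If $n\ge4$ and a compact set $A$ meets each fiber in a finite set, then
$G$ has a core in $O\setminus A$.
\item Let $x\in K$. Every path in $\Sigma$ starting at $G(x)$ lifts, after
pauses are inserted, to a path of regular points from $x$ to a point of $K$.
In particular $G(K)=\Sigma$.
\end{enumerate}
In (1) and (2), the new core is simple if $K$ is.
\end{lemma}

\begin{proof}
(1) Both $K$ and the set of pairs in $K$ with equal images are compact. So all
the required links arise, by stability, from finitely many paths. Let $L$ be a
neighborhood of $K$ and these paths.

(2) Deleting finitely many points from a fiber of dimension at least $2$ does
not affect which of the others are linked. Each point of $K$ is linked to an
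interior point of a small closed ball in $K\setminus A$. Finitely many balls
suffice, and their union is a core.

(3) By compactness there is an $\epsilon>0$ such that each $x\in K$ is linked
to a point of a section, with values in $K$, defined over the
$\epsilon$--neighborhood of $G(x)$. Lift the path in short pieces, pausing
between them to follow a link.
\end{proof}

\begin{lemma}\label{L:saddle}
A map $G$ without bad points is open, and its regular points are dense in each
fiber. There is a compact set $C$ such that, for $G$ and all nearby maps, $C$
is a core to which every regular point is linked. If $G$ is fully linked, then
all nearby maps are fiber-connected.
\end{lemma}

\begin{proof}
By the Morse lemma with parameters, a saddle has a chart, varying continuously
with the map, in which
\[
G=(t,\;x_1x_2+\psi(t,x_3,\dots,x_{n-1})).
\]
Points with $(x_1,x_2)\ne0$ are regular, and the first sentence follows. Any
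regular point of the chart can be slid outwards, along a hyperbola or ray on
which $x_1x_2$ is constant, until $|(x_1,x_2)|$ exceeds a fixed positive
number. Cover the singular set by finitely many such charts. Then the
complement $C$ of a small enough open neighborhood of the singular set is as
required. If $G$ is fully linked then $C$ is simple. It stays simple for
nearby maps by Lemma~\ref{L:core}(1), so these are fully linked, and hence
fiber-connected.
\end{proof}

\begin{lemma}\label{L:linked}
For $n\ge4$, an indefinite, fiber-connected Morse $2$--function is fully
linked.
\end{lemma}

\begin{proof}
The fiber through a cusp is homeomorphic to a nearby regular fiber, so it
stays connected when the cusp is deleted. The fiber through a fold point, with
that point deleted, is diffeomorphic to the regular fiber on either side with
its vanishing sphere deleted. The dimensions of the two spheres add up to
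$n-3$, so one of them has codimension at least $2$ in its fiber and does not
separate. At a crossing, choose such a side for each of the two folds.
\end{proof}

\section{An example}\label{S:ex}

If $G$ has a section through regular points, then a neighborhood of that
section is a simple core. Sections need not exist, but the following blown-up
section will serve equally well.

Let $c_1,\dots,c_m$ be the boundary circles of $\Sigma$, where $m\ge0$, and
let $k_1,\dots,k_m$ be positive integers. Form $\Sigma^*$ by replacing one
interior point of $\Sigma$ with its circle of directions. The $c_j$ are part
of a basis of $H_1(\Sigma^*)$. So there is a connected cover $R\to\Sigma^*$,
with group $\prod\mathbb Z/k_j$, in which each circle over $c_j$ has degree
$k_j$. Call these circles \emph{outer}, and the other boundary circles of $R$
\emph{inner}. The projection $p:R\to\Sigma$ is a local diffeomorphism except
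along the inner circles, near which $p(r,\theta)=re^{ik\theta}$ for $r\ge0$
and some $k\ge1$.

Enlarge $R$ to $R^+$ by allowing small negative $r$, and put
$H=R^+\times[-1,1]^{n-2}$. Define $E:H\to\Sigma$ near the inner circles by
\[
E(r,\theta,y)=(r+i\chi(r)y_1)\,e^{ik\theta},
\]
where $\chi$ is a bump function equal to $1$ near $0$, and by $E(x,y)=p(x)$
elsewhere. This is a submersion along $R=R\times0$. Near an inner circle, the
fiber over a small complex number $w$ is given by $r+iy_1=we^{-ik\theta}$. It
is a circle times a cube, and it meets $R$. Thus every point near $R$ is
linked to a point of $R$, and \emph{a small compact neighborhood of $R$ is a
core for $E$}. If every $k_j$ is $1$, then $p$ is injective except that it
collapses one circle, and the core is simple.

Since $R$ has an inner circle, $H$ is a $1$--handlebody. This lets us plant
the example in a given map.

\begin{proposition}\label{P:plant}
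Suppose that $G_0$ is onto on $\pi_1$, and that $g$ is indefinite and onto.
\begin{enumerate}
\item If $n\ge3$, then $G_0$ is homotopic to a map with a core.
\item If $n\ge4$, and $G_0$ and $G_1$ are homotopic and have cores, then they
are homotopic through maps with cores.
\end{enumerate}
If $g$ is fiber-connected, the same holds with simple cores throughout.
\end{proposition}

\begin{proof}
(1) As $g$ has no local maxima, almost every gradient trajectory over $c_j$
winds around $c_j$ forever. Follow one until it first returns to a component
it has already visited of a fixed regular level, and close it up near that
component. This gives an embedded circle in $\partial X$ which covers $c_j$.
Let $k_j$ be the degree, which is $1$ if $g$ is fiber-connected, and build
$E:H\to\Sigma$ as above.

Let $H_0\subset H$ be the part over the collar of $\partial\Sigma$. Embed it in
the collar of $\partial X$, preserving orientation, along disjoint parallel
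copies of our circles, so that $G_0=E$ on $H_0$. (If $\Sigma$ is closed, let
$H_0$ be a point, sent to a point of $X$ with the same image.) The rest of $H$
is a thickening of finitely many arcs with ends on $H_0$. By surjectivity on
$\pi_1$, each can be sent to an arc in $X$ on which $G_0$ is homotopic to $E$
rel endpoints. We may take these arcs to be embedded, disjoint except at their
ends, outside the collar, and immersed by $G_0$. Let $A$ be their union. Since
$H$ and $X$ are oriented, the embedding extends to $H$, with $H\setminus H_0$
inside any given neighborhood $U$ of $A$. Now $G_0|_H$ is homotopic to $E$ rel
$H_0$. Extend this to a homotopy $\alpha$ of $G_0$ supported in $U$.

(2) Choose the arcs to be immersed by $G_1$ as well. By
Lemma~\ref{L:core}(1) and~(2), for small $U$ every map which agrees with $G_0$
or with $G_1$ outside $U$ has a core. Let $\gamma$ be the given homotopy.
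Choose a homotopy $\beta$ of $G_1$, supported in $U$, which on $H$ is
$\gamma^{-1}$ followed by $\alpha$. The path $\alpha^{-1}\gamma\beta$
restricts on $H$ to a contractible loop. By homotopy extension it can be
deformed, rel endpoints, to a path $\gamma'$ which equals $E$ on $H$ at all
times. Every map in $\alpha\gamma'\beta^{-1}$ has a core.
\end{proof}

\section{Lemmas about hairpins and bands}\label{S:bands}

We start with a way to choose disjoint transversals. We will apply it to the
fibers of $G$, where transversals are local sections, and to the leaves of a
valley.

\begin{lemma}\label{L:trans}
In a foliated manifold with leaves of positive dimension, let $C$ be compact,
let $A$ be closed and nowhere dense in each plaque, and let $\delta>0$. There
are finitely many disjoint closed transversal disks, of diameter less than
$\delta$ and missing $A$, such that each point of $C$ lies in a plaque of
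diameter less than $\delta$ which meets the interior of one of them.
\end{lemma}

\begin{proof}
Cover $C$ by finitely many small foliated boxes $D\times D'$, with plaques
$\{b\}\times D'$. Treat them in turn, adding to $A$ the disks already chosen.
Each $b\in D$ has a disk neighborhood $D_b$ such that $D_b\times\{y\}$ misses
$A$ for a nonempty open set of $y$. Cover $D$ by the interiors of finitely many
$D_b$, and give these distinct values of $y$.
\end{proof}

For the rest of this section $G$ is a member of a generic family, and we work
in the interior of $X$. A \emph{tip} is a fold point with a chart
$G(t,u,y)=(t,1-u^2+|y|^2)$ in which the \emph{feet} $(0,u,0)$ and $(0,-u,0)$
are linked for small $u\neq0$. By a \emph{marked cusp} we mean a chosen cusp,
varying smoothly with $s$, of the form $(t,\,v^3+tv-u^2+|y'|^2)$. An eye birth
creates one. The fold points near it with $v>0$ are tips, because their feet
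lie on the regular curve $u^2=v^3+tv-z$, $y'=0$, which is connected when $z$
is just below the critical value.

Let $Y$ be the manifold of pairs of regular points with the same image. Call
$x$ and $x'$ \emph{twins} if $(x,x')$ can be joined in $Y$ to the diagonal.
This relation is unaffected when either point is moved along a link. Moreover,
\begin{equation}\label{E:twin}
\text{if $K$ is a core, every regular point is a twin of some point of $K$.}
\end{equation}
To see this, join the point to $K$ through regular points, and lift the image
of this path backwards using Lemma~\ref{L:core}(3).

A \emph{hairpin} is an embedded arc which passes through a tip along the
$u$--axis, is regular elsewhere, and whose two halves are lifts of one immersed
path in $\Sigma$.

\begin{lemma}\label{L:hairpin}
Let $A$ be a compact set which misses some tip and lies in finitely many smooth
images of $(n-2)$--disks. Any two distinct twins are the ends of a hairpin whose
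interior misses $A$. We may prescribe its germs at the ends to be any two lifts
of a germ of an immersed path which leave $A$ immediately.
\end{lemma}

\begin{proof}
Take a tip outside $A$. The given pair and a pair of feet of the tip can each be
joined in $Y$ to the diagonal; stop just before first reaching it. Up to
exchanging the two factors, the boundary of a tubular neighborhood of the
diagonal is the projectivization of $\ker dG$ over the regular set, and this is
connected. So there is a path in $Y$, missing the diagonal, from the given pair
to the feet in one order or the other. Make it begin with the prescribed germs
and finish by running up to the tip. The three projections from $Y$ to $X$, $X$
and $\Sigma$ are submersions, and $n\ge3$. Hence, after a generic perturbation
of its middle part, the path projects to an immersed path in $\Sigma$ and to two
disjoint embedded paths in $X\setminus A$.
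\end{proof}

\begin{lemma}\label{L:band}
Let $\iota$ embed a neighborhood of a rectangle $J\times[-c,0]$ in $\Sigma$. Let
$\sigma_+$ be a lift of the rectangle, and $\sigma_-$ a lift either of the
rectangle or of its top edge, the two being disjoint and consisting of regular
points. Suppose that a hairpin joins the two lifts of an interior point of the
top edge, leaves vertically upwards, and does not meet $\sigma_\pm$ again.

Then $\iota$ extends from near the rectangle to an immersion of a neighborhood of
$J\times[-c,1]$, and any neighborhood of $\sigma_\pm$ and the hairpin contains an
embedded rectangle, with coordinates $(t,u)$ and normal coordinates
$y\in\R^{n-2}$, near which
\begin{equation}\label{E:band}
G(t,u,y)=\iota(t,\,1-u^2+|y|^2).
\end{equation}
Its parts $u\ge1$ and $u\le-1$ are $\sigma_+$ and $\sigma_-$. Near $\sigma_-$ we
may take for $y$ any given coordinates along the fibers which vanish on
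$\sigma_-$ and on the hairpin.
\end{lemma}

We call this rectangle a \emph{band}. It meets each fiber in a finite set.

\begin{proof}
Say that the hairpin starts over $(0,0)$. Extend $\iota$ to an immersion of a
neighborhood $N$ of $(J\times[-c,0])\cup(0\times[0,1])$ which follows the image
of the hairpin and agrees near $(0,1)$ with the chart of the tip. To match
orientations we may have to reverse $t$ in that chart. Since $G$ is a submersion
along $\sigma_\pm$ and the two halves of the hairpin, these extend to two
sections over $N\cap\{z<1\}$ (only for $z\geq0$, if $\sigma_-$ is an edge), given
near the tip by $u=\pm\sqrt{1-z}$, $y=0$. For small $N$ they form, with the fold,
an embedded surface. Now precompose with $(t,z)\mapsto(\kappa(z)t,z)$, where
$\kappa$ is $1$ until just above $z=0$ and then drops quickly to a small positive
constant. This squeezes $J\times[-c,1]$ into $N$.

By the tubular neighborhood theorem, the fiber coordinates $y$ extend from the
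chart of the tip along both sections. They can be made to agree with the given
ones, after reversing $y_1$ in the chart if necessary. Finally
\eqref{E:band} defines $u$.
\end{proof}

\textbf{The relay argument:} These constructions use only the implicit function
theorem, the Morse lemma and tubular neighborhoods along compact sets. So once
they are made for $G_s$, they extend smoothly to nearby times. Twice below we will
build, at an arbitrary time, a finite \emph{system} of disjoint bands which does a
certain job at all nearby times, and which can be made to avoid two systems
already given at that time. This is enough to do the job over any compact interval
of times. Divide the interval into closed pieces, each carrying a system. At each
division point $s_i$ choose a third system avoiding the two which meet there. It
works, and avoids them, on some interval $[s_i-\delta,s_i+\delta]$; use it in their
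place on that interval. The resulting families of bands are disjoint in
$I\times X$.

\section{Theorems about families with cores}\label{S:cores}

In this section $G$ is a generic family with a marked cusp and with no bad points
near $\partial(P\times X)$. We prove two theorems.

\begin{theorem}\label{T:indef}
If $n\ge3+\dim P$ and each $G_s$ has a core, then $G$ is homotopic to a family
without bad points. If $n\ge4$, the marked cusp survives, and the new maps have
simple cores if the old ones did.
\end{theorem}

\begin{theorem}\label{T:conn}
Suppose that $n\ge4$, that $G$ has no bad points, that each $G_s$ has a simple
core, and that $G$ is fully linked over a neighborhood of
$\partial(P\times\Sigma)$. Then $G$ is homotopic to a family of fully linked maps
without bad points.
\end{theorem}

\begin{definition}
A \emph{valley} is a hypersurface $S$ in the interior of $P\times X$, together
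with
\begin{itemize}
\item product coordinates $(a,v)$ near $S$, with $a\in S$, $v\in\R$ and $s=s(a)$;
\item a foliation of $S$ by leaves of dimension $n-2$;
\item a \emph{height} $f$, defined locally on $S$ up to functions constant on
leaves;
\item a map $\Gamma$ to $\Int\Sigma$ from an open neighborhood of $S\times0$ in
$S\times\R$.
\end{itemize}
We require that
\[
G(a,v)=\Gamma(a,v^2)\qquad\text{and, locally,}\qquad
\Gamma(a,r)=\iota_s(t,\,f(a)+r),
\]
where $(s,t)$ are coordinates on the local space of leaves and the $\iota_s$ are
local diffeomorphisms.

A \emph{drain} for $p\in S$ is an embedded arc in a leaf, from $p$ to a point where
$f$ (continued along the arc) is less than $f(p)$. We require $\Gamma(a,r)$ to be
defined whenever $a$ is on the arc and $f(p)-f(a)\le r\le0$.
\end{definition}

Derivatives on $S$ will always be taken along the leaves. Near a valley $G$ looks
like $(t,f+v^2)$, so its bad points there are the points of $S$ at which $df=0$
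and $D^2f\ge0$.

\begin{lemma}\label{L:drain}
Suppose that every bad point lies in the valley $S$ and has a drain. Then all bad
points can be removed by a homotopy supported in any given neighborhood of the
drains.
\end{lemma}

\begin{proof}
Prolong the drain of $p$ slightly beyond $p$. Take a thin tube $U$ around it in
$S$, with coordinates $(u,x)$, $-1\le u\le1$, such that the arc is $x=0$, the point
$p$ is $(0,0)$, and the $u$--lines lie in leaves. Since $f(1,0)<f(p)$, there is a
function $\eta(u)$ with $\eta'<0$ and
\[
\eta(-1)>f(-1,0),\qquad \eta(0)<f(p),\qquad \eta(1)>f(1,0),
\]
whose least value $\eta(1)$ is as close to $f(p)$ as we like. Put
$h=\eta(u)+M|x|^2$ with $M$ large. Then $dh\ne0$ on $U$, $h(p)<f(p)$, and $h>f$ on
$\partial U$. Also $\Gamma(a,r)$ is defined for $a\in U$ and $h(a)-f(a)\le r\le0$.

Choose finitely many of these, $(U_i,h_i)$ for $1\le i\le k$, so that the sets
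$\{h_i<f\}$ cover the bad set. Let $\chi_i$ be a bump function supported in
$\Int U_i$ and equal to $1$ near $\{h_i\le f\}$. For large $\lambda$, put
\begin{equation}\label{E:w}
w=\frac1\lambda\log\Bigl(1+\sum_{i=1}^k\chi_i\,e^{\lambda(f-h_i)}\Bigr),
\qquad
\hat G(a,v)=\Gamma\bigl(a,\;v^2-\omega(v)\,w(a)\bigr).
\end{equation}
Here $\omega$ is a narrow even bump function, equal to $1$ near $0$ and
nonincreasing in $|v|$. Each $f-h_i$ is a well defined function on $U_i$, so
$w\ge0$ is well defined and compactly supported. It tends uniformly to
$\max_i(0,f-h_i)$, so $\hat G$ is defined for large $\lambda$, and scaling $w$
gives a homotopy from $G$ to $\hat G$. The $v$--derivative shows that $\hat G$ is
regular where $v\ne0$. Its bad points are therefore the points of $S$ where
$\hat f=f-w$ has $d\hat f=0$ and $D^2\hat f\ge0$.

Suppose that there are such points for a sequence $\lambda\to\infty$. They lie in a
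compact set, so we may assume that they converge to a point $p$, and compute in a
foliated chart at $p$. Put $h_0=f$, $\chi_0=1$ and
$\mu_i=\chi_ie^{\lambda(\hat f-h_i)}$. Then
$e^{-\lambda\hat f}=\sum_{i\ge0}\chi_ie^{-\lambda h_i}$, so $\sum\mu_i=1$, and
differentiating twice gives
\[
D^2\hat f-\lambda\,(d\hat f)^2
=\sum_{i\ge0}\mu_i\bigl(D^2h_i-\lambda\,(dh_i)^2\bigr)+o(1).
\]
The terms containing derivatives of $\chi_i$ are exponentially small, because they
occur only where $h_i-\hat f\ge h_i-f$ is bounded below by a positive constant. At
our points the left side is nonnegative, so $\sum\mu_i|dh_i|^2=O(1/\lambda)$. Hence
$\mu_i\to0$ for $i\ge1$, and $\mu_0\to1$. It follows that $df=0$ and $D^2f\ge0$ at
$p$, so $p$ was bad. But then $h_i<f$ near $p$ for some $i\geq1$, which gives
$\mu_i\ge\mu_0$, a contradiction.
\end{proof}

\begin{lemma}\label{L:valley}
If $n\ge3+\dim P$, then the bad set $B\subset P\times X$ lies in a valley.
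\end{lemma}

\begin{proof}
In the models (S2), up to an overall sign, $B$ is given by $\varphi_u=0$,
$\varphi_{uu}\ge0$, $y=0$, with $Q$ positive definite. So $B$ is a compact manifold
of dimension $1+\dim P$. The Hessian is definite on its interior, and semidefinite
with a null line on $\partial B$. Orient $\coker dG_s$ along $B$ so that the Hessian
is nonnegative.

We first choose a vertical direction. Let $F(s,x)=(s,G_s(x))$, which is
finite-to-one on $B$. Each $p\in B$ has a small compact neighborhood $W$ with
$F(p)\notin F(B\cap\partial W)$. So there is an $s$--dependent vector field on
$\Sigma$ which is positive in the cokernel at $p$, is nonnegative along $B\cap W$,
and vanishes near $F(B\cap\partial W)$. Take finitely many such pairs $(W_j,V_j)$,
so that at each point of $B$ some $V_j$ with $W_j$ containing it is positive. For
$a$ near $B$, let $V^a$ be the sum of the $V_j$ with $a\in W_j$. On a ball of fixed
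radius about $F(a)$, this field does not change as $a$ crosses $\partial W_j$. Let
$\Gamma(a,r)$ be the result of flowing from $G(a)$ along $V^a$ for a short time $r$.

In a flow box $\iota_s$ for $V^a$, write $G=\iota_s(t,f)$. Near $B$ the function
$t$ is a submersion on each slice, because $V^a$ is transverse to the image of
$dG_s$. The levels of $(s,t)$ therefore foliate a neighborhood of $B$, and $f$ is
well defined up to functions constant on leaves. Along $B$ the leaves are tangent
to $\ker dG_s$.

Next choose a section $\xi$ of $\ker dG_s$ over $B$ on which the Hessian is
positive. Over $\partial B$ it must avoid a line in $\R^{n-1}$, whose complement is
homotopy equivalent to $S^{n-3}$. Over the rest of $B$ it need only be nonzero.
There is no obstruction, since $\dim\partial B\le n-3$ and $\dim B\le n-2$. Extend
$\xi$ to a vector field tangent to the leaves. Along $B$ we have $\xi f=0$ and
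$\xi\xi f>0$. So near $B$ the set $S=\{\xi f=0\}$ is a hypersurface which contains
$B$ and is transverse to $\xi$. The Morse lemma on the flow lines of $\xi$ gives
coordinates with $f(a,v)=f(a)+v^2$. Restrict the foliation, $f$ and $\Gamma$ to $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:indef}]
Take $S$ from Lemma~\ref{L:valley}. We will attach bands to it so that every bad
point has a drain. Shrink $S$ so that $\Gamma$ is defined on
$S\times(-\epsilon,\epsilon)$. Since $B$ consists of singular points,
Lemma~\ref{L:core}(1) lets us also assume that each $G_s$ has a core, simple if one
was given, in the complement of $\bar S$.

\emph{The case $n\ge4$.} Shrink $S$ so that $\bar S$ misses the marked cusp too.
Fix $s$, and write $B_s$ and $S_s$ for the slices. A system will consist of bands
and of arcs called channels. We build one in three steps, allowing for two earlier
systems.

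(a) Apply Lemma~\ref{L:trans} to the fibers, and to the part of a core lying over a
compact neighborhood of $G(B_s)$. We get disjoint sections $T_j$ over disks, missing
$\bar S$ and the earlier bands. By \eqref{E:twin} and compactness, there is an
$\epsilon'>0$ such that every regular point $x$ near $B_s$ has a twin in some $T_j$
which covers the $\epsilon'$--disk about $G(x)$.

(b) Apply Lemma~\ref{L:trans} to the foliation of $S_s$, with $C=B_s$ and with
$\delta$ small. Let $A$ consist of the singular points and the earlier channels.
These are nowhere dense in plaques, since a plaque has dimension at least $2$ and
meets only countably many channels. We get disjoint short arcs of regular points,
transverse to the leaves, which we call \emph{rims}. Join each point of $B_s$ to the
interior of a rim by an embedded arc in its plaque, which meets the rims only at its
end and has $df>0$ there. These arcs are the \emph{channels}. The conditions are
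open, so we can choose the channels in finitely many smooth families, parametrized by
compact sets whose interiors cover $B_s$. For small $\delta$, the rims and channels
miss the $T_j$ and the earlier bands.

(c) For each rim $\rho$, normalize $f$ to vanish on $\rho$, and put
$\iota(t,z)=\Gamma(\rho(t),z)$ for $-c\le z\le0$. Here $c=O(\delta)$ is chosen
greater than $|f|$ on the channels ending on $\rho$. For small $\delta$ we have
$2c<\epsilon$, and by (a) this rectangle has a lift $\sigma_+$ in some $T_j$, through
a twin of the midpoint of $\rho$. Push these lifts slightly along the fibers to make
them disjoint. Complete $(t,f)$ to coordinates on $S_s$ by functions
$y_1,\dots,y_{n-3}$ vanishing on $\rho$, and put $y_{n-2}=v$.

The rims, the channels, the lifts and the earlier systems form a compact set of
dimension $2\le n-2$ which misses the marked cusp. So Lemma~\ref{L:hairpin} joins the
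rims to their lifts by disjoint hairpins, which leave the rims upwards along $y=0$ and
otherwise avoid this set. Thicken them by Lemma~\ref{L:band}, with $\sigma_-=\rho$.
The bands are disjoint from each other and from the earlier systems. They meet the
channels only in the rims, since channels arrive from below.

This system persists at nearby times, with a channel for each bad point. By the relay
argument we get disjoint compact families of bands in the interior of $P\times X$, and
a compact union of channels which meets them only in their rims and joins every bad
point to a rim.

By \eqref{E:band}, each band lies in a valley of its own, namely $y_{n-2}=0$, with
\[
f=1-u^2+y_1^2+\dots+y_{n-3}^2,\qquad \Gamma(a,r)=\iota(t,f(a)+r).
\]
Our choices of $y$ and $\iota$ make it coincide with $S$ near the rim. Hence a small
neighborhood of the channels in $S$, and small neighborhoods of the bands in their own
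valleys, fit together to form one valley. Its map $\Gamma$ is defined for
$-\epsilon<r\le0$ on the channels, and down to height $-c$ on each band. Follow the
channel from a bad point $p$ to a rim, and continue along a $u$--line to the far end
of the band, where $f=-c<f(p)$. With its corner rounded, this is a drain.
Lemma~\ref{L:drain} now removes the bad points.

The bands meet each fiber in a finite set. By Lemma~\ref{L:core}(1) and~(2) and the
compactness of $P$, the channels and bands have a neighborhood outside which lie the
marked cusp and a core for each $G_s$, with its links, simple if one was given. We
keep the homotopy inside this neighborhood.

\emph{The case $n=3$.} Now $P$ is a point. Hairpins can no longer be made to avoid
surfaces, so we choose them before the rims. The set $B$ consists of circles and of
arcs ending at cusps, and in $S$ it is locally the graph of a continuous function of
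$t$. The leaves of $S$ are curves, oriented by means of the orientations of $X$ and
$\Sigma$ and the coordinate $v$. Along them $f$ increases on both sides of $B$, except
at a cusp, where it increases on one side only.

Choose the $T_j$ as in (a). Cut $B$ into short arcs $\alpha_i$, and assign to these
the left and right sides alternately. If the number of arcs in each component has the
right parity, this is consistent around each circle and selects the uphill side at
each cusp. Move a little way along the leaf from the midpoint of $\alpha_i$, on its
side, to a point $x_i$. It has a twin $x_i'$ in a parallel copy of some $T_j$, and we
use a different copy for each $i$. Let $\Lambda_i$ be the union of $\alpha_i$ and the
leaf segment to $x_i$, and let $\Lambda_i'$ be the lift of $G(\Lambda_i)$ to that
copy. By Lemma~\ref{L:hairpin}, there are disjoint hairpins from $x_i$ to $x_i'$ which
continue these segments and otherwise miss all the $\Lambda_j$ and $\Lambda_j'$.

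For the $i$th rim take a smooth arc, transverse to the leaves, running alongside
$\alpha_i$ on its side. For the channels take the leaf segments between the two.
Neighboring arcs use opposite sides, so no rim meets the channels of another. Define
$\iota$ and $\sigma_+$ as in (c), using the chosen copy of $T_j$, and prolong the
hairpins along the segments down to height $0$. As the rims approach $B$, the channels
shrink to the $\alpha_i$, and the $\sigma_+$ to the lifts of the $G(\alpha_i)$. So
eventually the hairpins meet them only at their ends. Thicken, glue and apply
Lemma~\ref{L:drain} as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:conn}]
Fix $s$. Let $K$ be a simple core, let $O$ be the open set of points linked to $K$,
and take $C$ from Lemma~\ref{L:saddle}. The compact set $C\setminus O$ misses
$\partial X$, since $G_s(K)=\Sigma$. By Lemma~\ref{L:trans}, there are disjoint
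sections $T_j$, missing any earlier bands, such that each point of $C\cup K$ over
$G_s(C\setminus O)$ is linked to an interior point of one of them.

For $x\in C\setminus O$, a small rectangle about $G_s(x)$ then has two lifts to the
$T_j$: a lift $\sigma_-$, to whose interior all points near $x$ are linked, and a lift
$\sigma_+\subset O$. Finitely many such pairs account for $C\setminus O$. Push them
slightly along the fibers to make them all disjoint. Since $K$ is simple,
\eqref{E:twin} shows that corresponding points of $\sigma_-$ and $\sigma_+$ are twins.
Lemmas~\ref{L:hairpin} and~\ref{L:band} join the pairs by disjoint bands, missing the
earlier ones. This system has the following property:
\begin{itemize}
\item[$(*)$] every regular point is linked to $K$ or to some $\sigma_-$, and every
point of every $\sigma_+$ is linked to $K$.
\end{itemize}
By Lemmas~\ref{L:core}(1) and~\ref{L:saddle}, at nearby times $K$ is still a simple
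core and $(*)$ still holds. When $P=I$, apply the relay argument to a compact interval
in $(0,1)$ outside which $G_s$ is already fully linked.

Enlarge the families of bands slightly, to disjoint tubes $|u|\le b$, $|y|\le\delta$,
where $1-b^2<-c$. Choose an even function $\phi(u)\le1-u^2$, equal to $1-u^2$ near
$\pm b$, whose only critical point is a nondegenerate maximum with $\phi(0)<-c$. In
each tube, replace \eqref{E:band} by
\[
\iota\bigl(t,\;(1-\mu)(1-u^2)+\mu\,\phi(u)+|y|^2\bigr),
\qquad \mu=\chi(s,t)\,\omega(|y|).
\]
Here $\chi$ is a bump function equal to $1$ over the original family of bands, and
$\omega$ is as in \eqref{E:w}, supported in $(-\delta,\delta)$. Scaling $\mu$ gives a
homotopy from the old family to the new one.

Like the old height, the new one has negative derivative in $|u|$ and positive
derivative in $|y|$. So the only singular points in the tube are index $1$ folds at
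its center $u=y=0$. Fix $(s,t)$ and consider a level set meeting the interior of the
tube. Above the central value it is a cylinder $S^{n-3}\times I$. Otherwise it is a
pair of disks, touching at the center in the critical case. Its boundary is the same
pair of spheres for both maps, and these spheres are connected because $n\ge4$.

Thus every regular point in a tube is linked to the boundary of the tube. Lowering the
central value only turns pairs of disks into cylinders, so no link between points
outside the open tubes is lost. Where $\chi=1$, all the levels in $[-c,0]$ have become
cylinders, which link the spheres around $\sigma_-$ to those around $\sigma_+$. By
$(*)$, the new maps are fully linked.
\end{proof}

\section{The main results}

\begin{proof}[Existence: Proof of Theorem~\ref{T:E}]
Composing with a covering map creates no bad points. So by (S1) it is enough to treat
the lift of $G'$, and we assume that $\tilde\Sigma=\Sigma$. By
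Proposition~\ref{P:plant}(1) and Lemma~\ref{L:core}(1), $G'$ is homotopic to a Morse
$2$--function with a core. An eye birth away from the planted handlebody gives it a
marked cusp. Theorem~\ref{T:indef}, followed by a perturbation, produces an indefinite
Morse $2$--function.

If $n\ge4$ and $g$ is fiber-connected, this map has a marked cusp and a simple core.
It is fully linked near the boundary, by Lemma~\ref{L:linked} applied to
$g\times\id$. Apply Theorem~\ref{T:conn} and perturb once more. The result is
indefinite, and is fiber-connected by Lemma~\ref{L:saddle}.
\end{proof}

\begin{proof}[Uniqueness: Proof of Theorem~\ref{T:U}]
Lift the given homotopy to the cover corresponding to the image of $\pi_1(X)$. The lift
of $G_0$ is open, hence onto. So the cover is finite, the lift of $g$ is onto, and the
cover is trivial if $G_0$ is fiber-connected. As before, we may replace $\Sigma$ by the
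cover.

By Lemma~\ref{L:saddle}, $G_0$ and $G_1$ have cores, and in the fiber-connected case
these are simple by Lemma~\ref{L:linked}. Proposition~\ref{P:plant}(2), with
Lemma~\ref{L:core}(1), gives a generic homotopy whose members all have cores of the
same kind. Its singular set is a surface, so almost every $x\in X$ is regular at all
times. Insert a tiny eye at such an $x$ for all $s$, and perturb to restore genericity.
The cores survive, by Lemma~\ref{L:core}(1) and~(2). By (S3), the new ends are joined
to $G_0$ and $G_1$ by homotopies of the required kind.

The family now has a marked cusp. Theorem~\ref{T:indef}, followed by a perturbation,
turns it into an indefinite generic homotopy. In the fiber-connected case, this
homotopy is fully linked near $\partial(I\times\Sigma)$ by Lemma~\ref{L:linked}. We
then apply Theorem~\ref{T:conn}, perturb, and conclude by Lemma~\ref{L:saddle}.
\end{proof}

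\end{document}
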